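\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}^2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the role of the genus in the distinct distances problem on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the number of distinct distances determined by $N$ points on a hyperbolic surface depends on the topology of the surface. For the surface $Y_g$ glued in the standard way from a regular $4g$-gon, Lu and Meng proved the lower bound $\Omega\left(N/(g^{18}\log gN)\right)$ and raised the question of the true dependence on $g$. We show that there is none: the bound $\Omega(N/\log N)$ holds with an absolute constant.

The proof rests on a description of shortest paths on $Y_g$ which is uniform in $g$. The same description settles the conjecture of Lu and Meng on the geodesic-covering number of $Y_g$. This number has order $g$ in its two-sided form and order $g^2$ in its one-sided form.

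We also prove the bound $\Omega\left(N/(|\chi|\log N)\right)$ for every hyperbolic surface of finite area and Euler characteristic $\chi$. In this generality a power of $|\chi|$ must be lost, and we do not determine the best one.
\end{abstract}

\maketitle

\section{Introduction}
Guth and Katz, \cite{GK}, showed that $N$ points in the Euclidean plane determine $\Omega\left(\frac{N}{\log N}\right)$ distinct distances. They did so by counting pairs of congruent segments, each such pair being encoded by two intersecting lines in three dimensions.

Tao, \cite{T}, pointed out that the method should apply in constant curvature, and Rudnev and Selig, \cite{RS}, gave a proof. Realise $\Hy$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$, where $\langle x,y\rangle=x^TJy$ and $J={\rm diag}(1,1,-1)$. For $p,q\in\Hy$ the vector $(p+q:J(p-q))$ lies on the Klein quadric, and so defines a line $l_{pq}$ in $\mathbb{RP}^3$. The reciprocal product of the vectors defining $l_{pq}$ and $l_{p'q'}$ is $2\langle p,p'\rangle-2\langle q,q'\rangle$. Hence these lines meet precisely when $d(p,p')=d(q,q')$, where $d$ is the hyperbolic distance. The Guth--Katz incidence theorem then yields the following estimate. It is established in the proof of \cite[Theorem 2]{RS} and stated in this form in \cite[Section 2]{LM}.

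\begin{theorem}\label{energy}
For a set $S$ of $N\geq2$ points in $\Hy$, the equation
\begin{equation}\label{quad}
d(p,p')=d(q,q')\neq0,\qquad p,p',q,q'\in S,
\end{equation}
has $O(N^3\log N)$ solutions.
\end{theorem}

By the Cauchy--Schwarz inequality, the set $\Delta(S)$ of nonzero distances between points of $S$ therefore satisfies
\begin{equation}\label{cs}
|\Delta(S)|\geq\frac{(N^2-N)^2}{O(N^3\log N)}=\Omega\left(\frac N{\log N}\right).
\end{equation}

Throughout, the constants implicit in $O$, $\Omega$, $\Theta$ and $\ll$ are absolute. In particular, they never depend on the genus. Hyperbolic surfaces are complete, connected, orientable and without boundary.

\medskip
On a surface $Y=\Gamma\backslash\Hy$ the distance is
$$
d_Y(p,q)=\min_{\gamma\in\Gamma}d(\tilde p,\gamma\tilde q),
$$
where tildes denote lifts to $\Hy$. The minimising $\gamma$ varies with the pair of points, so Theorem \ref{energy} does not apply as it stands. Lu and Meng, \cite{LM}, dealt with this by fixing a fundamental domain $F$ and calling $\Gamma_0\subset\Gamma$ a \emph{geodesic cover} if
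\begin{equation}\label{one}
d_Y(p,q)=\min_{\gamma\in\Gamma_0}d(p,\gamma q)\qquad\mbox{for all }p,q\in F.
\end{equation}
Let $K(Y)$ be the least size of such a set. Applying Theorem \ref{energy} to the translates of a point set by $\Gamma_0$, they obtained \eqref{cs}, with a constant depending on $Y$, for closed surfaces and for the modular surface. Meng, \cite{M}, extended this to all cofinite Fuchsian groups. For a subgroup of index $\mu$ in $PSL_2(\Z)$ he proved the bound $\Omega\left(\frac N{\mu\log N}\right)$.

The test case in \cite{LM} for the dependence on the genus is the \emph{standard regular surface} $Y_g$, $g\geq2$. It is obtained from the regular $4g$-gon $F$ with angles $\frac{\pi}{2g}$ by the gluing $a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}$. Lu and Meng proved that $K(Y_g)=O(g^6)$, and deduced that $N$ points on $Y_g$ determine
\begin{equation}\label{old}
\Omega\left(\frac N{g^{18}(\log N+\log g)}\right)
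\end{equation}
distances. In \cite[Section 1.2]{LM} they discuss how far this is from the truth. They show that a set of pairwise equidistant points on $Y_g$ has $O(g)$ elements, conclude that the factor $g^{18}$ is not sharp, and propose to reduce it by means of two-sided covers. These are sets $\Gamma_1\subset\Gamma$ such that
\begin{equation}\label{two}
d_Y(p,q)=\min_{\gamma,\gamma'\in\Gamma_1}d(\gamma p,\gamma'q)\qquad\mbox{for all }p,q\in F.
\end{equation}
We write $K'(Y)$ for the least size of such a set. Their Conjecture 1, stated right after this definition, is that the geodesic-covering number of $Y_g$ is $O(g)$.

\medskip
We keep from \cite{LM} the idea of counting solutions of \eqref{quad} among lifts of the given points. But no bound on covering numbers can remove the genus from \eqref{old}, for we shall see that these numbers do grow with $g$. We proceed differently in two respects. The polygon $F$ is replaced by a pair of right-angled polygons, whose local geometry does not degenerate as $g$ grows. And the lifts are chosen separately for each point. After half of the points have been discarded, a bounded number of lifts per point turns out to suffice.

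\section{Main results}
Our first theorem answers the question about the factor $g^{18}$.

\begin{theorem}\label{main}
For every $g\geq2$, any $N\geq2$ points on $Y_g$ determine $\Omega\left(\frac N{\log N}\right)$ distinct distances.
\end{theorem}

This is the same bound as \eqref{cs}. It is best possible up to the logarithm, since the vertices of a small regular $N$-gon determine $\lfloor N/2\rfloor$ distances. It follows that a subset of $Y_g$ with $k$ distinct distances has $O(k\log(k+1))$ points. In particular, equilateral subsets of $Y_g$ have bounded size.

The conjecture of Lu and Meng can be read as referring to either \eqref{one} or \eqref{two}. The next theorem shows that it is false in the first reading and true in the second.

\begin{theorem}\label{cover}
With the regular $4g$-gon as the fundamental domain,
$$
K(Y_g)=\Theta(g^2),\qquad K'(Y_g)=\Theta(g).
$$
\end{theorem}

For other surfaces we have a weaker bound. Its proof is a short application of the thick--thin decomposition, and its point is that the constant is uniform over the moduli space.

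\begin{theorem}\label{general}
Let $Y$ be a hyperbolic surface of finite area and Euler characteristic $\chi$. Then any $N\geq2$ points on $Y$ determine $\Omega\left(\frac N{|\chi|\log N}\right)$ distinct distances.
\end{theorem}

Theorem \ref{main} does not extend to all surfaces. For infinitely many $g$ there is a closed surface of genus $g$ containing more than $\sqrt{12g}$ pairwise equidistant points; we recall the construction in the Appendix. So the least exponent with which $|\chi|$ can appear in Theorem \ref{general} lies between $\frac12$ and $1$. We do not settle its value.

\section{Shortest paths on the regular surface}\label{paths}
In this section $Y=Y_g=\Gamma\backslash\Hy$ and $n=4g\geq8$. We describe shortest paths on $Y$ up to bounded errors. The outcome is Lemma \ref{structure}.

\subsection{Background}\label{Bg}
Let $o$ be the centre of $F$ and $c_i$, $i\in\Z/n\Z$, its corners in cyclic order. Let $m_i$ be the midpoint of the side $[c_{i-1},c_i]$. For $i\equiv1,2\pmod4$ this side is glued to the side $[c_{i+1},c_{i+2}]$, so that
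$$
c_{i-1}\sim c_{i+2},\qquad m_i\sim m_{i+2},\qquad c_i\sim c_{i+1}.
$$
All corners give one point of $Y$. Going round this point one meets them in the order
\begin{equation}\label{order}
c_0,c_3,c_2,c_1,\;c_4,c_7,c_6,c_5,\;\ldots
\end{equation}

The segment $e_i=[m_i,m_{i+1}]$ cuts the corner $c_i$ off $F$. The $\Gamma$-translates of these segments divide $\Hy$ into polygons, which we call \emph{cells} and regard as closed. Cells of type $0$ are the translates of the polygon $\Pi_0\subset F$ with vertices $m_1,\ldots,m_n$. Cells of type $1$ are the translates of the polygon $\Pi_1$ made up of the $n$ cut-off corners around $c_0$. Since $\Gamma$ acts freely on $\Hy$, it acts simply transitively on the cells of each type.

The triangle $o\,m_ic_i$ has angles $\frac\pi n,\frac\pi2,\frac\pi n$, so $d(o,m_i)=d(c_i,m_i)$. Thus $o\,m_im_{i+1}$ and $c_im_im_{i+1}$ are congruent isosceles triangles, with base angles $\frac\pi4$. It follows that all cells are congruent regular right-angled $n$-gons. Their inradius $R$ and circumradius $\rho$ satisfy
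\begin{equation}\label{radii}
\cosh R=\frac1{\sqrt2\,\sin(\pi/n)},\qquad\cosh\rho=\cot\frac\pi n,
\end{equation}
so both are $\log n+O(1)$.

Let $\tilde B\subset\Hy$ be the union of the sides of the cells. Its image $B\subset Y$ is a graph with the $n$ edges $e_i$, which we call the \emph{belt}. We use two features of the gluing.

\smallskip
(a) Each $e_i$ occurs exactly once as a side of each cell. It has position $i$ on a cell of type $0$. By \eqref{order}, it has position within $2$ of $i$ on a cell of type $1$.

\smallskip
(b) The edges of $B$ at the vertex $m_i\sim m_{i+2}$ are $e_{i-1},e_i,e_{i+1},e_{i+2}$. So edges with a common vertex have indices differing by at most $3$.

\smallskip
For each $x\in B$ fix an index $i(x)$ with $x\in e_{i(x)}$, and put
$$
k(x,y)=1+\bigl(\mbox{the cyclic distance between $i(x)$ and $i(y)$}\bigr).
$$
Clearly $k(x,z)\leq k(x,y)+k(y,z)$. Suppose that lifts of $x$ and $y$ lie on the boundary of a cell, of either type, and subtend the angle $\theta\in[0,\pi]$ at its centre. Then (a) and (b) give
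\begin{equation}\label{angle}
k(x,y)=\Theta(1+n\theta).
\end{equation}

Finally, given $p\in Y$, take a lift $\tilde p$ and project it from the centre of its cell to the boundary of that cell. For the two points of $Y$ which lift to centres, fix the direction of projection arbitrarily. The resulting point $p^*\in B$ is the \emph{foot} of $p$, and the distance $h(p)$ travelled is its \emph{depth}. For $p\in B$ we have $p^*=p$ and $h(p)=0$. If $\tilde p$ is at distance $r$ from the centre of its cell, then by \eqref{radii}
\begin{equation}\label{depth}
h(p)=\log n-r+O(1)=d(\tilde p,\tilde B)+O(1).
\end{equation}

\subsection{Distances within a cell}
Two points at distances $r,r'$ from a centre, at which they subtend the angle $\theta$, are at the distance $t$ given by
\begin{equation}\label{cosine}
\cosh t=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2\frac\theta2.
\end{equation}

\begin{lemma}\label{cell}
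If lifts $\tilde p,\tilde q$ of $p,q\in Y$ lie in one cell, then
$$
d(\tilde p,\tilde q)=2\log\max\left\{e^{h(p)},\,e^{h(q)},\,k(p^*,q^*)\right\}-h(p)-h(q)+O(1).
$$
\end{lemma}

\begin{proof}
Write $h=h(p)$, $h'=h(q)$, and let $r,r',\theta$ refer to the centre of the cell. If $r,r'\geq1$, then by \eqref{depth} the right-hand side of \eqref{cosine} is within a constant factor of
$$
e^{|h-h'|}+n^2\theta^2e^{-h-h'}=e^{-h-h'}\left(e^{2\max(h,h')}+n^2\theta^2\right).
$$
The claim follows from \eqref{angle}, as $h,h'\geq0$. If $\min(r,r')<1$, then $e^{\max(h,h')}=\Omega(n)$, while $k\leq n$. In this case both sides of the claimed formula are $|h-h'|+O(1)$.
\end{proof}

In particular, the sides of the cells have length $O(1)$. The next lemma has no analogue for the tiling by translates of $F$, in which $n$ tiles meet at every vertex.

\begin{lemma}\label{bounded}
A disc of radius $O(1)$ in $\Hy$ meets $O(1)$ cells. Hence a segment of length $t$ meets $O(1+t)$ cells, and there are $O(n)$ cells within distance $O(1)$ of a given cell.
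\end{lemma}

\begin{proof}
Two points on disjoint sides of a cell are at distance at least $R$ from its centre and subtend an angle of at least $\frac{2\pi}n$. By \eqref{radii} and \eqref{cosine}, the distance $t$ between them satisfies
$$
\cosh t\geq1+2\sinh^2R\,\sin^2\frac\pi n=2\cos^2\frac\pi n>\cosh1.
$$
A segment from a vertex $v$ of the tiling to another vertex starts in a cell containing $v$, and must reach a side of this cell which does not contain $v$. Such a side is disjoint from one of the two sides through $v$. So distinct vertices are at distance at least $1$.

By comparison of areas, a disc of bounded radius contains $O(1)$ vertices. Each vertex lies on four sides, and sides have bounded length. So such a disc meets $O(1)$ sides, and therefore $O(1)$ cells. For the remaining claims, cover the segment by $O(1+t)$ unit discs, and the boundary of the given cell by $n$ discs of bounded radius.
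\end{proof}

\subsection{Distances between points of the belt}
Crossing a cell between two points $x,y$ of the belt costs $2\log k(x,y)+O(1)$. Since $k$ is subadditive, two long crossings cost much more than a single one with the same endpoints. The following lemma makes this precise.

\begin{lemma}\label{belt}
For $x,y\in B$ one has
\begin{equation}\label{beltdist}
d_Y(x,y)=2\log k(x,y)+O(1).
\end{equation}
Moreover, if $A\geq0$ and lifts $\tilde x,\tilde y$ satisfy $d(\tilde x,\tilde y)\leq d_Y(x,y)+A$, then both lie within distance $O(1+A)$ of one cell.
\end{lemma}

\begin{proof}
Both points have lifts on the boundary of $\Pi_0$, so the upper bound in \eqref{beltdist} follows from Lemma \ref{cell}.

Now take any lifts $\tilde x,\tilde y$. The cells are convex, so they cut the segment $[\tilde x,\tilde y]$ into pieces which lie in different cells, each piece joining two boundary points of its cell. Let $\lambda$ be the length of a longest piece, and $\lambda'$ the total length of the others. Applying Lemma \ref{bounded} to the parts of the segment before and after the longest piece, we see that there are $O(1+\lambda')$ pieces. By Lemma \ref{cell}, the value of $k$ at the endpoints of each piece is $O(e^{\lambda/2})$. Hence
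$$
k(x,y)\ll(1+\lambda')\,e^{\lambda/2},
$$
and so
\begin{equation}\label{lower}
d(\tilde x,\tilde y)=\lambda+\lambda'\geq2\log k(x,y)+\lambda'-2\log(1+\lambda')-O(1).
\end{equation}
As $\lambda'-2\log(1+\lambda')$ is bounded below, this completes the proof of \eqref{beltdist}.

If $d(\tilde x,\tilde y)\leq d_Y(x,y)+A$, then \eqref{beltdist} and \eqref{lower} give $\lambda'-2\log(1+\lambda')\leq A+O(1)$, whence $\lambda'=O(1+A)$. Both $\tilde x$ and $\tilde y$ lie within $\lambda'$ of the cell containing the longest piece.
\end{proof}

\subsection{Distances between arbitrary points}

\begin{lemma}\label{structure}
There is an absolute constant $C$ with the following property. If $p,q\in Y$ and their lifts satisfy $d(\tilde p,\tilde q)=d_Y(p,q)$, then at least one of the following holds.

(i) Both $\tilde p$ and $\tilde q$ lie within distance $C$ of one cell.

(ii) The points $\tilde p,\tilde q$ are interior to two cells of different types, and these cells are within distance $C$ of each other.
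\end{lemma}

\begin{proof}
Let $H>0$ be an absolute constant, to be fixed in the course of the proof.

Suppose first that $h(p),h(q)\leq H$. Choose lifts $\tilde x$ of $p^*$ and $\tilde y$ of $q^*$ within distance $H$ of $\tilde p$ and $\tilde q$, respectively. Then
$$
d(\tilde x,\tilde y)\leq d_Y(p,q)+2H\leq d_Y(p^*,q^*)+4H,
$$
and (i) follows from Lemma \ref{belt}.

By symmetry we may now assume that $h(p)>H$. Then $\tilde p$ is interior to a cell $\Pi$. If the segment $[\tilde p,\tilde q]$ misses $\tilde B$, then (i) holds. Otherwise let $\tilde x$ and $\tilde y$ be its first and last points on $\tilde B$, with images $x,y\in B$. Thus $\tilde x\in\Pi$, while $\tilde y$ and $\tilde q$ lie in a common cell $\Pi'$. Put
$$
U=\max\{e^{h(p)},k(p^*,x)\},\qquad V=k(x,y),\qquad W=\max\{e^{h(q)},k(y,q^*)\}.
$$
Every part of $[\tilde p,\tilde q]$ projects to a shortest path on $Y$. So Lemmas \ref{cell} and \ref{belt} give
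\begin{equation}\label{three}
\begin{aligned}
d(\tilde p,\tilde x)&=2\log U-h(p)+O(1),\\
d(\tilde x,\tilde y)&=2\log V+O(1),\\
d(\tilde y,\tilde q)&=2\log W-h(q)+O(1).
\end{aligned}
\end{equation}
We compare these lengths with those of two paths inside $\Pi$. The implied constants in the comparisons do not depend on $H$.

By (a), the point $y$ has a lift on the boundary of $\Pi$. Also $k(p^*,y)\leq U+V$. By Lemma \ref{cell},
$$
d_Y(p,y)\leq2\log\max\{U,V\}-h(p)+O(1).
$$
On the other hand, $d_Y(p,y)=2\log(UV)-h(p)+O(1)$ by \eqref{three}. Therefore $\min\{U,V\}\leq C_1$ for an absolute constant $C_1$. We require that $e^H>C_1$. Since $U>e^H$, it follows that $V\leq C_1$. So $d(\tilde x,\tilde y)=O(1)$, and $\Pi'$ is within distance $O(1)$ of $\Pi$.

If $\tilde q$ is interior to $\Pi'$ and the types of $\Pi,\Pi'$ differ, then (ii) holds. Otherwise $q$ has a lift in $\Pi$. Since $k(p^*,q^*)\leq U+V+W$ and $V\leq C_1$, Lemma \ref{cell} gives
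$$
d_Y(p,q)\leq2\log\max\{U,W\}-h(p)-h(q)+O(1).
$$
But $d_Y(p,q)=2\log(UW)-h(p)-h(q)+O(1)$ by \eqref{three}. Therefore $\min\{U,W\}\leq C_2$ for an absolute constant $C_2$. Fix $H$ so that $e^H>\max\{C_1,C_2\}$. Then $W\leq C_2$, and so $d(\tilde y,\tilde q)=O(1)$. Hence $\tilde q$ is within distance $O(1)$ of $\tilde x\in\Pi$, and (i) holds.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{general}}

\subsection{Distinct distances on the regular surface}
We keep the notation of Section \ref{paths} and prove Theorem \ref{main}. We may assume that $N\geq4$. The images of $\Pi_0$ and $\Pi_1$ cover $Y$, so one of them contains a subset $S$ of at least $N/2$ of the given points. For $p,q\in S$, alternative (ii) of Lemma \ref{structure} is impossible.

Let $\tilde S$ be the set of all lifts of points of $S$ which lie within distance $C$ of $\Pi_0\cup\Pi_1$. We claim that
\begin{equation}\label{lifts}
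|\tilde S|=O(N).
\end{equation}
Indeed, fix a lift $\tilde p$ of $p\in S$. If $\gamma\tilde p$ is within distance $C$ of $\Pi_j$, then the cell $\gamma^{-1}\Pi_j$ meets the disc of radius $C$ centred at $\tilde p$. By Lemma \ref{bounded} there are $O(1)$ such cells, and each of them determines $\gamma$. This proves \eqref{lifts}.

Take distinct $p,q\in S$, and lifts which realise $d_Y(p,q)$. By Lemma \ref{structure}, both lifts are within distance $C$ of one cell, and an element of $\Gamma$ moves this cell to $\Pi_0$ or $\Pi_1$. So we can assign to each ordered pair $(p,q)$ of distinct points of $S$ a pair of their lifts in $\tilde S$, at distance $d_Y(p,q)$ from each other. The assignment is injective, since a pair is recovered by projecting to $Y$.

Consequently, the number of solutions of
$$
d_Y(p,p')=d_Y(q,q')\neq0,\qquad p,p',q,q'\in S,
$$
is at most the number of solutions of \eqref{quad} in $\tilde S$. This is $O(N^3\log N)$ by Theorem \ref{energy} and \eqref{lifts}. The Cauchy--Schwarz inequality, used as in \eqref{cs}, completes the proof. \qed

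\subsection{Geodesic covers}
We turn to Theorem \ref{cover}. If $\Gamma_1$ satisfies \eqref{two}, then $\Gamma_1^{-1}\Gamma_1$ satisfies \eqref{one}. So $K(Y)\leq K'(Y)^2$, and it suffices to show that $K(Y)=\Omega(n^2)$ and $K'(Y)=O(n)$.

\subsubsection{The lower bound}
For $i\neq j$, let $\gamma_{ij}\neq1$ be the element of $\Gamma$ taking $c_j$ to $c_i$. Choose interior points $p,q$ of $F$ close to $c_i,c_j$, respectively. If they are close enough, then by discreteness $\gamma_{ij}$ is the only minimiser of $d(p,\gamma q)$. So every set $\Gamma_0$ satisfying \eqref{one} contains all the $\gamma_{ij}$.

If $\gamma=\gamma_{ij}$, then $c_i\in F\cap\gamma F$, and this intersection is a corner or a side of $F$. Thus $\gamma$ allows at most two values of $i$, each of which determines $j$. Hence $K(Y)\geq n(n-1)/2$.

\subsubsection{The upper bound}
We begin with two observations about a point $z\in F$. First, every cell containing $z$ meets $\Pi_0$. Indeed, the cells meeting $F$ are $\Pi_0$, the cells of type $1$ centred at the corners $c_i$, and the cells of type $0$ touching $\Pi_0$ at the points $m_i$. Secondly,
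\begin{equation}\label{near}
d(z,\Pi_0)\leq h(z)+O(1).
\end{equation}
This is trivial for $z\in\Pi_0$. If $z$ lies in the corner cut off by $e_i$, it follows by projecting $z$ from $c_i$ to $e_i$.

Let $p,q\in F$, and choose $\gamma,\gamma'\in\Gamma$ with $d(\gamma p,\gamma'q)=d_Y(p,q)$. We claim that $\gamma\Pi_0$ and $\gamma'\Pi_0$ both lie within distance $O(1)$ of one cell $\Pi$. Apply Lemma \ref{structure} to the lifts $\gamma p$ and $\gamma'q$.

In case (i), let $\Pi$ be the cell provided by the lemma. If $\gamma p\in\Pi$, then $\gamma\Pi_0$ meets $\Pi$ by the first observation. If not, then $\gamma p$ is within distance $C$ of $\tilde B$, so $h(p)=O(1)$ by \eqref{depth}. Then $\gamma\Pi_0$ is within distance $O(1)$ of $\Pi$ by \eqref{near}. The same applies to $q$.

In case (ii), say that $\gamma p$ lies in the cell of type $1$, and call this cell $\Pi$. It meets $\gamma\Pi_0$ by the first observation. The point $\gamma'q\in\gamma'F$ is interior to a cell of type $0$, which must be $\gamma'\Pi_0$. By (ii), this cell is within distance $C$ of $\Pi$. The claim is proved.

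Multiplying $\gamma$ and $\gamma'$ on the left by one element of $\Gamma$, we may assume that $\Pi$ is $\Pi_0$ or $\Pi_1$. Therefore, for a suitable absolute constant $C'$, the set
$$
\Gamma_1=\{\gamma\in\Gamma:\;d(\gamma\Pi_0,\Pi_0\cup\Pi_1)\leq C'\}
$$
satisfies \eqref{two}. By Lemma \ref{bounded} it has $O(n)$ elements. \qed

\subsection{Arbitrary surfaces}
Let now $Y=\Gamma\backslash\Hy$ be any hyperbolic surface of finite area $2\pi|\chi|$. For $z\in Y$ put
$$
\delta(z)=\min_{\gamma\neq1}d(\tilde z,\gamma\tilde z).
$$
We use the thick--thin decomposition in the following standard form, see e.g. \cite[Chapter 4]{B}. There is an absolute constant $\mu\in(0,\frac12]$ such that the set $\{\delta<\mu\}$ has $O(|\chi|)$ components. Each component is a neighbourhood of a cusp or of a simple closed geodesic. It is the quotient of the set $\{\tilde z:\,d(\tilde z,\gamma\tilde z)<\mu\}$ by the cyclic group generated by a primitive parabolic or hyperbolic element $\gamma$, and on it $\delta(z)=d(\tilde z,\gamma\tilde z)$.

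\begin{lemma}\label{pieces}
The surface $Y$ is a union of $O(|\chi|)$ sets, each of which, with the metric $d_Y$, is isometric to a subset of $\Hy$.
\end{lemma}

\begin{proof}
Define $\varepsilon<\mu$ by $\sinh\frac\varepsilon2=e^{-1}\sinh\frac\mu2$.

Take a maximal $\frac\varepsilon4$-separated subset of $\{\delta\geq\varepsilon\}$. The open discs of radius $\frac\varepsilon8$ centred at its points are embedded and disjoint, so it has $O(|\chi|)$ elements. The open discs of radius $\frac\varepsilon4$ with the same centres cover $\{\delta\geq\varepsilon\}$. If $\tilde x,\tilde y$ lie within $\frac\varepsilon4$ of a lift $\tilde z$ of one of the centres, then for $\gamma\neq1$
$$
d(\tilde x,\gamma\tilde y)\geq d(\tilde z,\gamma\tilde z)-\frac\varepsilon2\geq\frac\varepsilon2\geq d(\tilde x,\tilde y).
$$
So each of these discs is isometric to a disc in $\Hy$.

It remains to cover the set $\{\delta<\varepsilon\}$ inside a component $T$ of $\{\delta<\mu\}$. If $T$ surrounds a closed geodesic of length $\ell$, consider the two closed halves of $T$ on either side of it separately. If $T$ surrounds a cusp, consider all of $T$. In both cases there are coordinates $t<t_0$ and $s\in\R/\Z$, in which the generator $\gamma$ acts by $s\mapsto s+1$, and the metric is
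$$
dt^2+\ell^2\cosh^2t\,ds^2\quad(t\geq0)\qquad\mbox{or}\qquad dt^2+e^{2t}\,ds^2.
$$
Here $t$ is the distance to the closed geodesic or a Busemann function of the cusp, and $T$ is the region $t<t_0$. In the two cases, respectively,
$$
\sinh\frac\delta2=\sinh\frac\ell2\,\cosh t\qquad\mbox{or}\qquad\sinh\frac\delta2=\frac{e^t}2.
$$
It follows that the circles on which $t$ is constant have length at most $2\sinh\frac\mu2<1$. It also follows that increasing $t$ by $1$ multiplies $\sinh\frac\delta2$ by at most $e$. So points with $\delta<\varepsilon$ have $t<t_0-1$.

Let $x,y$ be two such points, in the same half of $T$ in the first case, with $t(x)\geq t(y)$. Moving first in $t$ and then in $s$ joins them by a path shorter than $t(x)-t(y)+1$. A path between them which leaves $T$ has length at least
$$
(t_0-t(x))+(t_0-t(y))>t(x)-t(y)+2.
$$
So a shortest path stays in $T$, and $d_Y(x,y)=\min_{j\in\Z}d(\tilde x,\gamma^j\tilde y)$. For fixed values of $t$, the distance in $\Hy$ increases with the absolute difference of the lifted $s$-coordinates. Hence the minimum is attained at $j=0$ if these coordinates both lie in $[0,\frac12)$, or both in $[\frac12,1)$. Thus at most four sets suffice for each component $T$.
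\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{general}}
Let $M=O(|\chi|)$ be the number of sets in Lemma \ref{pieces}. If $N\leq M$, the theorem asserts no more than the existence of one distance. Otherwise one of the sets contains $N'\geq N/M$ of the points, where $N'\geq2$. These points are isometric to a subset of $\Hy$. By \eqref{cs} they determine $\Omega\left(\frac{N'}{\log N'}\right)=\Omega\left(\frac N{|\chi|\log N}\right)$ distinct distances. \qed

\section*{Appendix. Surfaces with large equilateral sets}
Here we justify the remark following Theorem \ref{general}. The idea of turning a minimal embedding of a complete graph into a hyperbolic surface is not ours. It was used by Parlier and Petit, \cite{PP}, to bound chromatic numbers from below.

Let $m\geq12$ be congruent to $0,3,4$ or $7$ modulo $12$. By the theorem of Ringel and Youngs, \cite{RY}, the complete graph on $m$ vertices triangulates the closed orientable surface of genus
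$$
g=\frac{(m-3)(m-4)}{12}.
$$
Replace every face by the equilateral hyperbolic triangle with angles $\frac{2\pi}{m-1}$, and let $a$ be its side length. The angles at each vertex add up to $2\pi$, so the result is a hyperbolic surface.

Any two vertices are joined by an edge of length $a$. By the triangle inequality, the altitude of a face exceeds $a/2$. So the open disc of radius $a/2$ centred at a vertex is a union of sectors of the adjacent faces, and the three sectors within one face are disjoint. These discs are therefore pairwise disjoint, and any two vertices are at distance exactly $a$. We have found $m>\sqrt{12g}$ points which determine a single distance.

\end{document}
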